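\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{lemmadef}[theor]{Lemma-Definition}
\newtheorem{quest}[theor]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theor]{Remark}

\def\mZ{\mathbb Z}
\def\mQ{\mathbb Q}
\def\mR{\mathbb R}
\def\mF{\mathbb F}
\def\mP{\mathbb P}
\def\CO{\mathcal O}
\def\CK{\mathcal K}
\def\CL{\mathcal L}
\def\rk{{\rm rk}}
\def\perf{{\rm perf}}
\def\Fr{{\rm Fr}}
\def\GL{{\rm GL}}
\def\Aut{{\rm Aut}}
\def\Pic{{\rm Pic}}
\def\degs{\deg_{\rm s}}
\def\degi{\deg_{\rm i}}

\title{Nef cotangent bundles and the theorem of de Franchis for inseparable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
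We remove the separability assumption from the de Franchis degree bound in all dimensions, for targets $Y$ with nef cotangent bundle and non-zero Euler characteristic. In characteristic $p$, the separable degree of a generically finite dominant rational map $X\dashrightarrow Y$ is bounded by an intersection number on $X$, which depends neither on $Y$ nor on the inseparable degree. We deduce that all dominant rational self-maps of $Y$ are purely inseparable, and that they generate a group which is virtually free abelian of rank at most $\dim(Y)$. We also show that every polarised endomorphism of $Y$ has an iterate which is a Frobenius endomorphism on a purely inseparable cover.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $X$ and $Y$ be smooth projective varieties over $k$ of the same dimension $n\geqslant1$. If $g:X\dashrightarrow Y$ is a dominant rational map, write $\degs(g)$ and $\degi(g)$ for its separable and inseparable degrees. Let $\chi(Y)=(-1)^nc_n(\Omega_Y)$ be the topological Euler characteristic of $Y$.

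For curves, the following statement is classical.

\begin{theor}[Hurwitz, de Franchis; see Samuel \cite{Sa}]
Suppose that $n=1$ and that $Y$ has genus at least $2$. Then $\degs(g)\,|\chi(Y)|\leqslant\deg(K_X)$ for every dominant $g:X\to Y$, and only finitely many such maps have a given inseparable degree.
\label{thcurves}
\end{theor}

In higher dimension, Kobayashi and Ochiai \cite{KO} proved that a complex variety has only finitely many dominant rational maps to a given variety of general type. Martin-Deschamps and Lewin-M\'en\'egaux \cite{ML} extended this to \emph{separable} maps in characteristic $p$. For curves, separability is no restriction, since every map is a power of Frobenius followed by a separable map. When $n\geqslant2$, a map $g$ still factors as a purely inseparable map $X\dashrightarrow X'$ followed by a separable one. However, $X'$ depends on $g$, and the canonical volumes of the purely inseparable images of $X$ are in general unbounded. So the separable theory gives no bound on $\degs(g)$.

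We are concerned with the problem of bounding $\degs(g)$, and of determining the structure of the self-maps of $Y$, when no separability assumption is made. We solve it for varieties with nef cotangent bundle and non-zero Euler characteristic. These hypotheses are the algebraic counterparts of the ones used for rigidity over $\mathbb C$ by Kalka, Shiffman and Wong \cite{KSW}.

\begin{theor}
Suppose that $\Omega_Y$ is nef. Let $H$ be a very ample divisor on $X$. Then every dominant rational map $g:X\dashrightarrow Y$ satisfies
$$
\degs(g)\,|\chi(Y)|\leqslant (K_X+2nH)^n.
$$
If $\Omega_X$ is nef, the right-hand side may be replaced by $K_X^n$. If $\chi(Y)\neq0$, only finitely many such maps have a given inseparable degree.
\label{thdeg}
\end{theor}

For $n=1$ this contains Theorem \ref{thcurves}. In the next statement, $k(Y)^\perf$ is the perfect closure of the function field of $Y$. A purely inseparable dominant self-map of $Y$ induces a $k$-automorphism of $k(Y)^\perf$ and is determined by it.

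\begin{theor}
Suppose that $\Omega_Y$ is nef and that $\chi(Y)\neq0$.
\begin{itemize}
\item[\rm(a)] Every dominant rational map $Y\dashrightarrow Y$ is a finite and purely inseparable morphism.
\item[\rm(b)] The group $\Aut(k(Y)^\perf/k)$ has a subgroup of finite index isomorphic to $\mZ^r$, where $0\leqslant r\leqslant n$.
\item[\rm(c)] The number of dominant rational maps $Y\dashrightarrow Y$ of degree at most $D$ is $O((\log D)^r)$ as $D\to\infty$.
\end{itemize}
\label{thgroup}
\end{theor}

In particular, any two dominant self-maps of $Y$ have commuting iterates. The value $r=n$ is attained by a product of curves of genus at least $2$ over a finite field, because of its partial Frobenius maps.

An endomorphism $f$ of $Y$ is called polarised if $f^*A$ is numerically equivalent to $qA$ for some ample divisor $A$ and some $q>1$.

\begin{theor}
Suppose that $\Omega_Y$ is nef and that $\chi(Y)\neq0$. Let $f$ be a polarised endomorphism of $Y$. Then there are an integer $a\geqslant1$, a projective variety $Z$ over a finite subfield $\mF_Q\subseteq k$ and a finite, surjective and purely inseparable morphism $h:Z_k\to Y$, such that
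$$
f^a\circ h=h\circ\Phi.
$$
Here $\Phi$ is the base change to $k$ of the $Q$-power Frobenius endomorphism of $Z$.
\label{thfrob}
\end{theor}

\begin{remark}
The hypotheses hold for varieties with ample cotangent bundle, for smooth ample divisors in abelian varieties of dimension at least $2$, and for the $d$-th symmetric power of a curve of genus at least $2$ and gonality greater than $d$. They are stable under products and under finite \'etale covers and quotients.

Neither of them can be dropped. Abelian varieties show that $\chi(Y)\neq0$ is needed. Also, ampleness of $K_Y$ cannot replace nefness of $\Omega_Y$. Indeed, a Fermat surface $Y$ of degree $p^m+1\geqslant5$ is unirational \cite{Sh}, so it has self-maps $Y\to\mP^2\to\mP^2\dashrightarrow Y$ of arbitrarily large separable degree.
\end{remark}

\begin{remark}
Let $Y$ be as in Theorem \ref{thgroup}, and let $W$ be any variety of dimension $n$ with a dominant rational map to $Y$. By composing maps and using an alteration \cite{dJ} of the source, we see that the dominant rational maps from a fixed $n$-dimensional variety to $W$ have bounded separable degree. Hence every dominant rational self-map of $W$ is purely inseparable. No assumption is made here on the singularities or on the cotangent sheaf of $W$.
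\end{remark}

Inseparable maps could previously be handled in two situations. If $\Omega_Y$ is ample, a non-zero differential $g^*\Omega_Y\to\Omega_X$ bounds the degree of $g$ in terms of $X$ and $Y$, so that the only unbounded phenomenon is composition with Frobenius. If $Y$ lies in an abelian variety, one can appeal to the Mordell-Lang theorem of Hrushovski \cite{Hr} and to its refinement by Moosa and Scanlon \cite{MS}. In that setting, the closest antecedent of Theorem \ref{thfrob} is the classification of invariant subvarieties by Pink and R\"ossler \cite{PR}. Neither approach applies to a general nef cotangent bundle, and we know of no earlier bound which is uniform in $Y$. For the structure of polarised endomorphisms in characteristic $0$ or under a separability assumption, see \cite{Fa} and \cite{CMZ}.

The proofs run as follows. We factor the inseparable part of $g$ into a tower of morphisms of height one. The $i$-th floor of the tower gives a quotient of $g^*\Omega_Y$, and we show that its first Chern class is at most $p^i$ times a fixed class. The technique of controlling inseparability by comparing degrees of Frobenius pull-backs of cotangent bundles appears in \cite[Lemma-Definition 3.3]{Ro}, where the smallest slope is compared with the largest one. Here we need an estimate on every floor. An inequality for nef bundles (Lemma \ref{lemchern}) bounds $c_n(g^*\Omega_Y)$ by a product of these first Chern classes, and the powers of $p$ multiply to exactly $\degi(g)$. This gives Theorem \ref{thdeg}.

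The same estimates compute, up to a bounded factor, the norm of an automorphism of $k(Y)^\perf$ acting on divisor classes. A field-theoretic argument then shows that all the spectral radii lie in the discrete group $p^{\mZ/n!}$. This forces the automorphism group to be virtually abelian, and its rank is bounded by the method of Dinh and Sibony \cite{DS}.

We do not describe the set of all dominant maps $X\dashrightarrow Y$ when $X\neq Y$. In particular we leave the following open.

\begin{quest}
Let $Y$ be as in Theorem \ref{thgroup}. Is the number of dominant rational maps $X\dashrightarrow Y$ of degree at most $D$ bounded by a polynomial in $\log D$?
\end{quest}

Section \ref{secmain} states the estimates on which the three theorems rest. Section \ref{secnef} contains the material on nef bundles, and the estimates are proved in section \ref{secproof}. The theorems of this introduction are deduced in section \ref{seclast}.

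{\bf Notational conventions.} Varieties are integral. We write $N^1(X)$ for the group of divisors modulo numerical equivalence and $N^1(X)_\mR$ for $N^1(X)\otimes\mR$. For classes $D,D'$, the notation $D\leqslant D'$ means that $D'-D$ is pseudo-effective. The pseudo-effective cone is closed and contains no line, so the sets $\{D\mid 0\leqslant D\leqslant D'\}$ are compact. Zero-cycles are identified with their degrees. The absolute Frobenius of $X$ is denoted by $F_X$.

\section{Main results}
\label{secmain}

From now on, $\Omega_Y$ is assumed to be nef. Then $Y$ contains no rational curve, since the normalisation $\nu:\mP^1\to Y$ of such a curve would give a non-zero map $\nu^*\Omega_Y\to\CO(-2)$. Every rational map from a smooth variety to $Y$ is therefore a morphism \cite[Cor. 1.44]{De}.

Fix a nef line bundle $B$ on $X$ such that $\Omega_X\otimes B$ is nef, and put
$$
M:=c_1(\Omega_X\otimes B)=K_X+nB.
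$$
This class is nef. Let $g:X\to Y$ be a surjective morphism and let $\CK\supseteq\CL$ be the corresponding extension of function fields. The \emph{exponent} $e(g)$ is the least $e\geqslant0$ such that $\CK^{p^e}\CL$ is separable over $\CL$. We have $p^{e(g)}\leqslant\degi(g)$.

\begin{theor}
With $e=e(g)$, we have $g^*K_Y\leqslant p^eM$ and
$$
\degs(g)\,|\chi(Y)|\ \leqslant\ p^{-e}\,(g^*K_Y\cdot M^{n-1})\ \leqslant\ M^n.
$$
\label{mainth}
\end{theor}

For the identity map, this gives $|\chi(Y)|\leqslant K_Y^n$. So $K_Y$ is nef and big if $\chi(Y)\neq0$.

\begin{cor}
Suppose that $\chi(Y)\neq0$. For every $c$, there are only finitely many surjective morphisms $g:X\to Y$ with $e(g)\leqslant c$.
\label{corfin}
\end{cor}

We now turn to self-maps. Let $\CL=k(Y)$, let $G:=\Aut(\CL^\perf/k)$ and let $\Fr$ be the automorphism $x\mapsto x^p$ of $\CL^\perf$. It commutes with all field automorphisms.

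\begin{lemmadef}
Let $\psi$ be a field automorphism of $\CL^\perf$ such that $\psi(k)=k$. There is a largest integer $v(\psi)$ such that $\psi(\CL)\subseteq\CL^{p^{v(\psi)}}$, and the limit
$$
\bar v(\psi):=\lim_{j\to\infty}v(\psi^j)/j
$$
exists. It is a rational number with denominator at most $n$. If $\bar v(\psi)\geqslant0$, then the sequence $(v(\psi^j))_{j\geqslant0}$ is bounded below.
\label{lemv}
\end{lemmadef}

For $m\in\mZ$, let $Y_m$ be the $k$-variety with the same underlying space as $Y$ and with structure sheaf $\CO_Y^{p^m}\subseteq\CL^\perf$. It is a Frobenius twist of $Y$. The map $\Fr^m$ identifies it with $Y$ as an abstract scheme, and this identification respects cotangent bundles and intersection numbers. We use it to identify $N^1(Y_m)$ with $N^1(Y)$. Pull-back by the natural morphism $Y_{m-1}\to Y_m$ then becomes multiplication by $p$.

Let $\sigma\in G$ and $m\leqslant v(\sigma)$. The inclusion $\sigma:\CL\to\CL^{p^m}$ defines a dominant rational map, and hence a surjective morphism
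$$
g_{\sigma,m}:Y_m\to Y.
$$
The same is true for $\sigma^{-1}$, so $\sigma$ comes from an automorphism of the scheme $Y^\perf=\varprojlim_m Y_m$. The operator
$$
\sigma_*:=p^m g_{\sigma,m}^*
$$
is independent of $m$. It is the action of this automorphism on $\varinjlim_m N^1(Y_m)=N^1(Y)[1/p]$, so $\sigma\mapsto\sigma_*$ is a representation of $G$. Each $\sigma_*$ preserves the nef cone and the pseudo-effective cone, and multiplies the intersection form by a positive constant.

If $\chi(Y)\neq0$, we endow $N^1(Y)_\mR$ with the norm
$$
\|D\|:=\inf\{t\geqslant0\mid -tK_Y\leqslant D\leqslant tK_Y\}.
$$
We use the same symbol for the operator norm, and we write $\rho$ for the spectral radius.

\begin{cor}
Suppose that $\chi(Y)\neq0$. For every $\sigma\in G$,
$$
\frac{|\chi(Y)|}{K_Y^n}\,p^{-v(\sigma^{-1})}\ \leqslant\ \|\sigma_*\|\ \leqslant\ p^{-v(\sigma^{-1})}.
$$
In particular $\rho(\sigma_*)=p^{-\bar v(\sigma^{-1})}\in p^{\mZ/n!}$. A subgroup of $G$ on which $\rho(\sigma_*)$ is identically $1$ is finite.
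\label{cornorm}
\end{cor}

\section{Nef vector bundles and purely inseparable morphisms}
\label{secnef}

Pull-backs, locally free quotients, direct sums and determinants of nef bundles are nef in any characteristic (see \cite{Ba}). We shall use the following special case of the main theorem of \cite{FL}, which also holds in any characteristic.

\begin{theor}[Fulton, Lazarsfeld]
Let $V$ be a nef vector bundle of rank $d$ on a projective variety $T$ of dimension $d$. Then $c_d(V)\geqslant0$.
\label{thFL}
\end{theor}

The result of \cite{FL} concerns ample bundles. To get the nef case, apply it to $F_T^{m*}V\otimes A$ with $A$ ample, divide by $p^{md}$ and let $m\to\infty$. In particular $c_n(\Omega_Y)=|\chi(Y)|$.

\begin{lemma}
Let $T$ be a projective variety of dimension $n$. Let $V\to V_0$ be a surjection of nef vector bundles on $T$, of ranks $a+b\leqslant n$ and $b$. Let $\gamma$ be a product of first Chern classes of $n-a-b$ nef line bundles. Then
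$$
\gamma\cdot c_{a+b}(V)\ \leqslant\ \gamma\cdot c_1(V)^a\cdot c_b(V_0).
$$
\label{lemchern}
\end{lemma}

\begin{proof}
We may suppose that $a\geqslant1$. Let $S$ be the kernel and let $\pi:P\to T$ be the bundle of lines in $S$. Let $\CO(-1)\subseteq\pi^*S$ be the tautological line, let $\zeta=c_1(\CO(1))$ and put $V':=\pi^*V/\CO(-1)$. The bundle $V'$ is nef, and
$$
c_1(V')=\pi^*c_1(V)+\zeta,\qquad \zeta\cdot c_{a+b-1}(V')=-\pi^*c_{a+b}(V).
$$
Since $V'$ is an extension of $\pi^*V_0$ by $\pi^*S/\CO(-1)$, we also have
$$
\pi_*c_{a+b-1}(V')=c_b(V_0)\cdot\pi_*c_{a-1}(\pi^*S/\CO(-1))=c_b(V_0).
$$
Write $c_1(V')^a=\pi^*c_1(V)^a+\zeta\cdot w$, where $w$ is a monic polynomial in $\zeta$ of degree $a-1$ whose coefficients come from $T$. Then $\pi_*w=1$, and so
$$
\pi_*\big(c_1(V')^a\cdot c_{a+b-1}(V')\big)=c_1(V)^a\cdot c_b(V_0)-c_{a+b}(V).
$$
The number $\pi^*\gamma\cdot c_1(V')^a\cdot c_{a+b-1}(V')$ is the top Chern class of the direct sum of $V'$, of $a$ copies of $\det(V')$ and of the line bundles defining $\pi^*\gamma$. This sum is nef of rank $n+a-1=\dim(P)$, and we conclude by Theorem \ref{thFL}.
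\end{proof}

\begin{lemma}
Let $V$ be a nef vector bundle on $X$ and let $A$ be a torsion free quotient of $V$. Let $\pi:X'\to X$ be a birational morphism from a normal projective variety, such that $A':=\pi^*A/{\rm torsion}$ is locally free. Then $A'$ is nef, $c_1(A')\leqslant\pi^*c_1(A)$ and $c_1(A)\geqslant0$.
\label{lemquot}
\end{lemma}

Such a $\pi$ exists, even for finitely many quotients at once: normalise the closure of the corresponding rational section of a product of Grassmann bundles.

\begin{proof}
The bundle $A'$ is a quotient of $\pi^*V$, so it is nef. Let $s=\rk(A)$. The natural map $\Lambda^sV\to\det(A)$ pulls back to a map $\Lambda^s\pi^*V\to\pi^*\det(A)$ with image $\det(A')$. Hence $\pi^*c_1(A)$ is the sum of the nef class $c_1(A')$ and an effective class. The last assertion follows by push-forward.
\end{proof}

We shall also need the canonical bundle formula for morphisms of height one (see \cite{Ek}).

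\begin{prop}[Ekedahl]
Let $u:T\to T'$ be a finite surjective morphism of normal varieties, such that $k(T)^p\subseteq k(T')$. Outside a closed subset of codimension at least $2$, both varieties are smooth, $\Omega_{T/T'}$ is locally free, and
$$
u^*\omega_{T'}\simeq\omega_T\otimes\det(\Omega_{T/T'})^{\otimes(p-1)}.
$$
\label{propEk}
\end{prop}

Now let $g:X\to Y$ be surjective, with exponent $e$ and function field extension $\CK\supseteq\CL$. For $i\geqslant0$, put
$$
\CK_i:=\CK^{p^i}\CL,\qquad r_i:=\dim_{\CK_i}\Omega_{\CK_i/\CL}.
$$
Since $\CK_{i+1}=\CK_i^p\CL$, we have $\Omega_{\CK_i/\CL}=\Omega_{\CK_i/\CK_{i+1}}$ and $[\CK_i:\CK_{i+1}]=p^{r_i}$. The field $\CK_e$ is the separable closure of $\CL$ in $\CK$. Thus $r_i=0$ if and only if $i\geqslant e$, and
\begin{equation}
\degi(g)=p^{r_0+\dots+r_{e-1}}.
\label{eqins}
\end{equation}

The next proposition is the main step in the proof of Theorem \ref{mainth}.

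\begin{prop}
There is a chain of torsion free quotients
$$
g^*\Omega_Y=A_e\twoheadrightarrow A_{e-1}\twoheadrightarrow\dots\twoheadrightarrow A_0
$$
such that $\rk(A_i)=n-r_i$ and $c_1(A_i)\leqslant p^iM$ for all $i$.
\label{proptower}
\end{prop}

\begin{proof}
Let $X_i$ be the variety with the same underlying space as $X$ and with structure sheaf $\CO_X\cap\CK_i$. It is the normalisation in $\CK_i$ of the Frobenius twist $X^{(p^i)}$. We have morphisms
$$
X=X_0\to X_1\to\dots\to X_e=X_{e+1}\to Y.
$$
Choose an open subset $U\subseteq X$, with complement of codimension at least $2$, on which the conclusions of Proposition \ref{propEk} hold for all the maps $X_i\to X_{i+1}$. Since $\Pic(U)=\Pic(X)$, a vector bundle on $U$ has a first Chern class in $N^1(X)$.

Let $\Omega_i$ and $R_i$ be the pull-backs to $U$ of $\Omega_{X_i}$ and $\Omega_{X_i/X_{i+1}}$. They fit in an exact sequence of vector bundles
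$$
0\to N_i\to\Omega_i\to R_i\to0,
$$
with $\rk(R_i)=r_i$. The natural map $g^*\Omega_Y|_U\to\Omega_i$ factors through $\Omega_{i+1}$, so it takes its values in $N_i$. It is generically surjective onto $N_i$, because $\Omega_{\CK_i/\CL}=\Omega_{\CK_i/\CK_{i+1}}$. Let $A_i$ be the torsion free quotient of $g^*\Omega_Y$ which agrees on $U$ with the image of this map. The $A_i$ form a chain with the required ranks. By Lemma \ref{lemquot},
\begin{equation}
0\leqslant c_1(A_i)\leqslant c_1(N_i).
\label{eqAN}
\end{equation}

Proposition \ref{propEk} and \eqref{eqAN} give
$$
c_1(\Omega_{i+1})=c_1(\Omega_i)+(p-1)c_1(R_i)=p\,c_1(\Omega_i)-(p-1)c_1(N_i)\leqslant p\,c_1(\Omega_i).
$$
By induction,
\begin{equation}
c_1(\Omega_i)\leqslant p^iK_X.
\label{eqK}
\end{equation}

The morphism $X_i\to X^{(p^i)}$ gives a map $F_X^{i*}\Omega_X|_U\to\Omega_i\to R_i$. It is generically surjective, because $\CK^{p^i}$ generates $\CK_i$ over $\CL$. So $R_i\otimes B^{\otimes p^i}$ has a subsheaf of full rank which is the restriction to $U$ of a torsion free quotient of the nef bundle $F_X^{i*}(\Omega_X\otimes B)$. By Lemma \ref{lemquot} again,
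\begin{equation}
c_1(R_i)\geqslant-r_ip^iB\geqslant-np^iB.
\label{eqR}
\end{equation}
Combining \eqref{eqAN}, \eqref{eqK} and \eqref{eqR}, we get
$$
c_1(A_i)\leqslant c_1(\Omega_i)-c_1(R_i)\leqslant p^i(K_X+nB).\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{mainth}, Lemma \ref{lemv} and Corollaries \ref{corfin} and \ref{cornorm}}
\label{secproof}

{\bf Proof of Theorem \ref{mainth}.} The inequality $g^*K_Y\leqslant p^eM$ is the case $i=e$ of Proposition \ref{proptower}.

Choose $\pi:X'\to X$ as in Lemma \ref{lemquot} for all the $A_i$. We obtain surjections of nef bundles
$$
\pi^*g^*\Omega_Y=A'_e\twoheadrightarrow\dots\twoheadrightarrow A'_0\twoheadrightarrow A'_{-1}:=0.
$$
The classes $D_i:=c_1(A'_i)$ are nef and satisfy $D_i\leqslant p^i\pi^*M$. Put $r_{-1}:=n$ and
$$
a_i:=\rk(A'_i)-\rk(A'_{i-1})=r_{i-1}-r_i\qquad(0\leqslant i\leqslant e).
$$
Then $a_e\geqslant1$ and $\sum a_i=n$. Moreover $\sum ia_i=r_0+\dots+r_{e-1}$, so $p^{\sum ia_i}=\degi(g)$ by \eqref{eqins}.

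Apply Lemma \ref{lemchern} to $A'_i\to A'_{i-1}$ for $i=e,e-1,\dots,0$ in turn. This gives
$$
\deg(g)\,|\chi(Y)|=c_n(A'_e)\leqslant D_e^{a_e}\cdot c_{n-a_e}(A'_{e-1})\leqslant\dots\leqslant D_e^{a_e}D_{e-1}^{a_{e-1}}\cdots D_0^{a_0}.
$$
A pseudo-effective class has non-negative intersection with $n-1$ nef classes. So the last product does not decrease when we replace its factors $D_i$, one at a time, by the nef classes $p^i\pi^*M$. We do this for all of them except one copy of $D_e=\pi^*g^*K_Y$, and we find
$$
\deg(g)\,|\chi(Y)|\leqslant\degi(g)\,p^{-e}\,(g^*K_Y\cdot M^{n-1}).
$$
Dividing by $\degi(g)$ gives the first numerical inequality of the theorem. The second one follows from $g^*K_Y\leqslant p^eM$.\qed

\medskip
{\bf Proof of Corollary \ref{corfin}.} Fix ample divisors $H$ on $X$ and $A$ on $Y$. Since $K_Y$ is big, $A\leqslant mK_Y$ for some $m>0$. If $e(g)\leqslant c$, then
$$
0\leqslant g^*A\leqslant mp^cM,
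$$
so $g^*A$ lies in a finite subset of $N^1(X)$. The Hilbert polynomial of the graph of $g$ is $j\mapsto\chi(X,\CO(jH+jg^*A))$, and by Riemann-Roch it depends only on the numerical class of $g^*A$. The morphisms under consideration therefore lie in an open subscheme of finite type of ${\rm Mor}(X,Y)$.

It remains to show that the tangent space ${\rm Hom}(g^*\Omega_Y,\CO_X)$ at $g$ vanishes. The image of a non-zero element would be a torsion free quotient $I$ of $g^*\Omega_Y$ of rank one, with $c_1(I)\leqslant0$. With the notation of Lemma \ref{lemquot} we would have $c_1(I')\leqslant0$, and Lemma \ref{lemchern} would give
$$
0<c_n(g^*\Omega_Y)\leqslant(\pi^*g^*K_Y)^{n-1}\cdot c_1(I')\leqslant0.
$$
This is a contradiction.\qed

\medskip
{\bf Proof of Lemma \ref{lemv}.} The integer $v(\psi)$ exists because $\psi(\CL)$ is finitely generated over $k$ and $\bigcap_m\CL^{p^m}=k$. We have $v(\psi\psi')\geqslant v(\psi)+v(\psi')$ and $v({\rm id})=0$. So the sequence $v(\psi^j)$ is superadditive and is at most $-jv(\psi^{-1})$. Hence $\bar v(\psi)$ exists and is finite.

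We claim that \emph{if $\bar v(\psi)>-1/n$, then $(v(\psi^j))_{j\geqslant0}$ is bounded below.} We use the tower of fields which defines the limit degree in difference algebra \cite{Co}. Choose $0<\epsilon<1/n$ and $C\geqslant0$ such that $v(\psi^j)\geqslant-\epsilon j-C$ for all $j\geqslant0$. Let
$$
\CL^{(m)}:=\CL\cdot\psi(\CL)\cdots\psi^m(\CL).
$$
This field is contained in $\CL^{1/p^s}$, where $s=\lfloor\epsilon m+C\rfloor$. Therefore
$$
[\CL^{(m)}:\CL]\leqslant p^{n(\epsilon m+C)}<p^m
$$
for large $m$. Each strict inclusion in the tower has degree at least $p$, so $\CL^{(m+1)}=\CL^{(m)}$ for some $m$. Then $\psi(\CL^{(m)})\subseteq\CL^{(m)}$, and so $\psi^j(\CL)\subseteq\CL^{(m)}$ for all $j\geqslant0$. This proves the claim, and with it the last assertion of the lemma.

The claim shows that $\bar v$ takes no value in the interval $(-1/n,0)$. For integers $a\geqslant1$ and $b$, we have
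$$
\bar v(\psi^a\Fr^{-b})=a\bar v(\psi)-b.
$$
If $\bar v(\psi)$ were irrational, these numbers would be dense in $\mR$. So it is rational. If its denominator is $d$, one of these numbers is $-1/d$, whence $d\leqslant n$.\qed

\medskip
{\bf Proof of Corollary \ref{cornorm}.} Let $m\leqslant v(\sigma)$. The extension $\CL^{p^m}\supseteq\sigma(\CL)$ is purely inseparable. Its exponent is the least $e$ such that $\CL^{p^{m+e}}\subseteq\sigma(\CL)$, that is, such that $\sigma^{-1}(\CL)\subseteq\CL^{p^{-m-e}}$. Hence
\begin{equation}
e(g_{\sigma,m})=-m-v(\sigma^{-1}).
\label{eqexp}
\end{equation}
Apply Theorem \ref{mainth} with $X=Y_m$ and $B=\CO_X$. We obtain
$$
0\leqslant\sigma_*K_Y\leqslant p^{-v(\sigma^{-1})}K_Y,\qquad
\sigma_*K_Y\cdot K_Y^{n-1}\geqslant p^{-v(\sigma^{-1})}\,|\chi(Y)|.
$$
Since $\sigma_*$ preserves the order, $\|\sigma_*\|=\|\sigma_*K_Y\|$. Moreover $D\cdot K_Y^{n-1}\leqslant\|D\|\,K_Y^n$ for every class $D$. The two bounds on $\|\sigma_*\|$ follow. Applied to the powers of $\sigma$, they give the formula for $\rho(\sigma_*)$, and $\bar v(\sigma^{-1})\in\mZ/n!$ by Lemma \ref{lemv}.

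For every integer $c\geqslant0$, the set
$$
G(c):=\{\sigma\in G\mid v(\sigma)\geqslant-c,\ v(\sigma^{-1})\geqslant-c\}
$$
is finite. Indeed $\sigma$ is determined by $g_{\sigma,-c}:Y_{-c}\to Y$, which has exponent at most $2c$ by \eqref{eqexp}, and Corollary \ref{corfin} applies. By the lower bound on $\|\sigma_*\|$, the kernel of $\sigma\mapsto\sigma_*$ is contained in some $G(c)$, so it is finite.

Now let $G'\subseteq G$ be a subgroup on which $\rho(\sigma_*)=1$. If $\sigma\in G'$, then $\bar v(\sigma)=\bar v(\sigma^{-1})=0$. By Lemma \ref{lemv}, all the powers of $\sigma$ lie in a single $G(c)$, so $\sigma$ has finite order. The image of $G'$ is thus a torsion subgroup of $\GL(N^1(Y)\otimes\mQ)$. Such a subgroup has bounded exponent, and is finite by Burnside's theorem. Hence $G'$ is finite.\qed

\section{Proof of Theorems \ref{thdeg}, \ref{thgroup} and \ref{thfrob}}
\label{seclast}

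{\bf Proof of Theorem \ref{thdeg}.} The bundle $\Omega_X(2H)$ is globally generated, being a quotient of the restriction of $\Omega_{\mP^N}(2)$. So we may take $B=\CO_X(2H)$ in Theorem \ref{mainth}, and we may take $B=\CO_X$ if $\Omega_X$ is nef. The finiteness statement follows from Corollary \ref{corfin}.\qed

\medskip
For the rest of the text we suppose that $\chi(Y)\neq0$. We need two more lemmas. The first one is a variant of Benoist's non-arithmeticity theorem for Zariski dense subgroups \cite{Be}. We give a direct proof, whose second half is an argument familiar from the theory of P\'olya series (see \cite{BS}).

\begin{lemma}
Let $\Delta$ be a subgroup of $\GL_d(\mR)$ whose Zariski closure $\bar\Delta$ is connected and has no non-trivial character. Suppose that there is $t>1$ such that $\rho(h)\in t^\mZ$ for all $h\in\Delta$. Then $\rho(h)=1$ for all $h\in\Delta$.
\label{lemlin}
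\end{lemma}

\begin{proof}
Suppose not. Since $\rho(h)\rho(h^{-1})\geqslant1$, some element has spectral radius greater than $1$. Let $u(h)$ be the number of eigenvalues of $h$ of modulus $\rho(h)$, counted with multiplicity. Choose $a\in\Delta$ with $\rho(a)>1$ and with $u:=u(a)$ as small as possible.

The operator $\Lambda^ua$ has a simple real eigenvalue $\mu$ of modulus $\rho(a)^u$, and its other eigenvalues have smaller modulus. So $\mu^{-m}\Lambda^ua^m$ converges to a projector $\Pi$ of rank one. Consider the regular function
$$
P(h):={\rm tr}(\Pi\circ\Lambda^uh)
$$
on $\bar\Delta$. We have $P(1)=1$ and $P(a)=\mu$.

Let $h\in\Delta$ be such that $P(h)\neq0$. The operators $\mu^{-m}\Lambda^u(a^mh)$ converge to $\Pi\circ\Lambda^uh$, whose eigenvalues are $P(h),0,\dots,0$. For large $m$, the operator $\Lambda^u(a^mh)$ therefore has exactly one eigenvalue of maximal modulus, counted with multiplicity, and this modulus is
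$$
(|P(h)|+o(1))\,|\mu|^m>1.
$$
It follows that $\rho(a^mh)>1$ and that $u(a^mh)\leqslant u$. By minimality $u(a^mh)=u$, so the modulus above equals $\rho(a^mh)^u\in t^\mZ$. Since $|\mu|\in t^\mZ$, we conclude that $|P(h)|\in t^\mZ$.

For $x\in\Delta$, put $P_x(h):=P(xh)$. These functions are non-zero and span a finite-dimensional real vector space. Suppose that
$$
c_1P_{x_1}+\dots+c_sP_{x_s}=0,
$$
where the $c_i$ are non-zero and the $P_{x_i}$ are pairwise non-proportional. Let $h\in\Delta$ be a point where no $P_{x_i}$ vanishes. The ratio of the two largest numbers among the $|P_{x_i}(h)|$ is bounded in terms of the $c_i$. It belongs to $t^\mZ$, so it lies in a finite set. Thus $\Delta$ is covered by finitely many proper closed subsets of $\bar\Delta$, of the form $\{P_{x_i}=0\}$ or $\{P_{x_i}=\kappa P_{x_j}\}$ with $i\neq j$. This is impossible, because $\bar\Delta$ is irreducible.

So pairwise non-proportional functions $P_x$ are linearly independent, and there are only finitely many lines $\mR P_x$. The stabiliser of the line $\mR P$ is then a Zariski closed subgroup of finite index in $\Delta$, and hence equals $\Delta$. Evaluating at $h=1$, we get $P(xh)=P(x)P(h)$. So $P$ is a character of $\bar\Delta$, which contradicts $|P(a)|>1$.
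\end{proof}

The second lemma is the numerical part of the argument of Dinh and Sibony \cite{DS}. We include the proof, since our operators do not come from automorphisms of $Y$.

\begin{lemma}
Let $\Gamma\subseteq\GL(N^1(Y)_\mR)$ be an abelian group whose elements preserve the nef cone and multiply the intersection form by positive constants. Let $\Theta$ be the set of homomorphisms $\theta:\Gamma\to\mR_{>0}$ for which there is a non-zero nef class $L$ with $\gamma L=\theta(\gamma)L$ for all $\gamma\in\Gamma$. Then $\#\Theta\leqslant n$, and $\rho(\gamma)=\max_{\theta\in\Theta}\theta(\gamma)$ for all $\gamma\in\Gamma$.
\label{lemDS}
\end{lemma}

\begin{proof}
By the Perron-Frobenius theorem for cones \cite{Bi}, $\gamma$ has a non-zero nef eigenvector with eigenvalue $\rho(\gamma)$. Among the non-zero $\Gamma$-stable subspaces of this eigenspace which are spanned by nef classes, choose a minimal one. By the same theorem, every element of $\Gamma$ has a nef eigenvector in this subspace, and by minimality it acts on it as a scalar. This gives the formula for $\rho(\gamma)$.

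Let $\theta_1,\dots,\theta_s\in\Theta$ be distinct, with eigenclasses $L_1,\dots,L_s$. We show by induction on $s\leqslant n$ that $L_1\cdots L_s$ is non-zero as an $(n-s)$-linear form on $N^1(Y)_\mR$. Note that such a form, if it is non-zero, is positive on ample classes. The cases $s\leqslant1$ are clear.

Let $s\geqslant2$, put $c=L_1\cdots L_{s-2}$ and suppose that $cL_{s-1}L_s=0$. Choose ample classes $H_0,\dots,H_{n-s}$. By the Hodge index theorem and continuity, the form
$$
\beta(x,y):=c\cdot x\cdot y\cdot H_1\cdots H_{n-s}
$$
has at most one positive eigenvalue. By induction, $\beta(H_0,H_0)$, $\beta(L_{s-1},H_0)$ and $\beta(L_s,H_0)$ are positive. Put
$$
\kappa:=\beta(L_{s-1},H_0)/\beta(L_s,H_0),\qquad w:=L_{s-1}-\kappa L_s.
$$
Then $\beta(w,H_0)=0$ and $\beta(w,w)\geqslant0$. As $\beta$ is negative semi-definite on $H_0^\perp$, the class $w$ lies in the kernel of $\beta$. So $\kappa$ does not depend on $H_0$. Being symmetric in $H_0,\dots,H_{n-s}$, it depends on none of them, and $cL_{s-1}=\kappa\,cL_s$. Applying the elements of $\Gamma$ to this identity gives $\theta_{s-1}=\theta_s$, which is a contradiction.

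The case $s=n$ shows that the product of any $n$ distinct elements of $\Theta$ is the character by which $\Gamma$ multiplies the intersection form. So $\Theta$ cannot have $n+1$ elements.
\end{proof}

{\bf Proof of Theorem \ref{thgroup}.} (a) Let $f:Y\dashrightarrow Y$ be dominant. It is a morphism, and it is finite because $f^*$ is bijective on $N^1(Y)_\mR$. By Theorem \ref{thdeg}, the numbers $\degs(f^m)=\degs(f)^m$ are bounded. So $\degs(f)=1$.

(b) Let $\mathbf G$ be the identity component of the Zariski closure of the image of $G$ in $\GL(N^1(Y)_\mR)$. Let $G^0\subseteq G$ be the preimage of $\mathbf G$ and let $\Gamma$ be the image of $G^0$. Then $G^0$ has finite index in $G$, and $\Gamma$ is Zariski dense in $\mathbf G$.

The $j$-th derived subgroup $\Gamma^{(j)}$ is Zariski dense in the $j$-th derived group $\mathbf G^{(j)}$, which is connected \cite[Ch. I, \S2]{Bo}. For large $j$, the group $\mathbf G^{(j)}$ is equal to its own derived group, so it has no non-trivial character. By Corollary \ref{cornorm}, Lemma \ref{lemlin} applies to $\Gamma^{(j)}$ with $t=p^{1/n!}$. Thus $\rho=1$ on $\Gamma^{(j)}$, and $\Gamma^{(j)}$ is finite by Corollary \ref{cornorm}. Its closure is connected, so it is trivial. Hence $\mathbf G$ is solvable. By the Lie-Kolchin theorem, $\Gamma^{(1)}$ consists of unipotent elements, and the same argument shows that it is trivial. So $\Gamma$ is abelian.

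Let $\Theta$ be as in Lemma \ref{lemDS} and consider the homomorphism
$$
\ell:G^0\to\mR^\Theta,\qquad\ell(\sigma):=(\log_p\theta(\sigma_*))_{\theta\in\Theta}.
$$
We have $\rho=1$ on its kernel, so the kernel is finite. The largest coordinate of $\ell(\sigma)$ is $\log_p\rho(\sigma_*)$ and the smallest is $-\log_p\rho(\sigma_*^{-1})$. Both lie in $\mZ/n!$. Hence $\ell(\sigma)=0$ as soon as all its coordinates have absolute value less than $1/n!$. The image of $\ell$ is therefore discrete, so it is free of rank $r\leqslant\#\Theta\leqslant n$. An extension of $\mZ^r$ by a finite normal subgroup contains a copy of $\mZ^r$ of finite index, and (b) follows.

(c) Let $f$ have degree at most $D$ and let $\sigma\in G$ be the corresponding automorphism. Then $v(\sigma)\geqslant0$, and $p^{-v(\sigma^{-1})}=p^{e(f)}\leqslant D$ by \eqref{eqexp}. By Corollary \ref{cornorm}, both $\sigma_*$ and $\sigma_*^{-1}$ have norm at most $D$. Write $\sigma=\sigma_0\tau$, where $\tau\in G^0$ and $\sigma_0$ belongs to a fixed set of coset representatives. The coordinates of $\ell(\tau)$ have absolute value at most $\log_pD+O(1)$. Since $\ell$ has finite kernel and its image is discrete of rank $r$, there are $O((\log D)^r)$ possibilities for $\tau$.\qed

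\medskip
{\bf Proof of Theorem \ref{thfrob}.} Suppose that $f^*A$ is numerically equivalent to $qA$, with $A$ ample and $q>1$. Then $f$ is finite and surjective. By Theorem \ref{thgroup} (a), it defines an element $\sigma\in G$, and $\sigma_*=f^*$. The eigenvector $A$ lies in the interior of the nef cone, so $\rho(\sigma_*)=q$ and $\rho(\sigma_*^{-1})=q^{-1}$. By Corollary \ref{cornorm} there are integers $a,b\geqslant1$ such that
$$
\bar v(\sigma)=-\bar v(\sigma^{-1})=\log_pq=b/a.
$$
Put $Q:=p^b=q^a$ and $\tau:=\Fr^b\sigma^{-a}$. Then $\bar v(\tau)=\bar v(\tau^{-1})=0$. By Lemma \ref{lemv}, the compositum $\CL'$ of the fields $\tau^j(\CL)$, $j\in\mZ$, is a finite purely inseparable extension of $\CL$. It satisfies $\tau(\CL')=\CL'$.

Let $h:Y'\to Y$ be the normalisation of $Y$ in $\CL'$. Its structure sheaf is $\CO_{Y^\perf}\cap\CL'$. Since $\tau$ comes from an automorphism of the scheme $Y^\perf$, it induces an automorphism of the scheme $Y'$, which acts on $k$ by $x\mapsto x^Q$. We also write $\tau$ for the resulting action on line bundles. It fixes the numerical class of the ample line bundle $L:=h^*\CO_Y(A)$, because $\Fr^b$ and $\sigma^a$ both multiply this class by $Q$.

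After replacing $L$ by a power, we may assume that $\tau(L)\otimes L^{-1}$ lies in $J:=\Pic^0(Y')_{\rm red}$. The action of $\tau$ on $J(k)$ is the relative Frobenius $J\to J^{(Q)}$, followed by the isomorphism $J^{(Q)}\simeq J$ which $\tau$ defines. This endomorphism of $J$ has zero differential, so $\tau-1$ is \'etale and hence surjective. After twisting $L$ by a point of $J$, we may thus assume that $\tau(L)\simeq L$.

Such an isomorphism lifts $\tau$ to a $Q$-linear automorphism of the graded ring
$$
S:=\bigoplus_{m\geqslant0}H^0(Y',L^{\otimes m}).
$$
A bijective $Q$-linear endomorphism of a finite-dimensional $k$-vector space has a basis of fixed vectors. So $S=S^\tau\otimes_{\mF_Q}k$, and $Y'=Z_k$ with $Z:={\rm Proj}(S^\tau)$. Finally, $\sigma^a=\Fr^b\tau^{-1}$ is $k$-linear and raises the elements of $\mF_Q(Z)$ to the $Q$-th power. It therefore agrees with $\Phi^*$ on $\CL'$, which means that $f^a\circ h=h\circ\Phi$.\qed

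\begin{thebibliography}{99}

\bibitem{Ba} C.~M. Barton, \emph{Tensor products of ample vector bundles in characteristic $p$}, Amer. J. Math. 93 (1971).

\bibitem{BS} J. Bell and D. Smertnig, \emph{Noncommutative rational P\'olya series}, Selecta Math. 27 (2021).

\bibitem{Be} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires II}, Adv. Stud. Pure Math. 26 (2000).

\bibitem{Bi} G. Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly 74 (1967).

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{CMZ} P. Cascini, S. Meng and D.-Q. Zhang, \emph{Polarized endomorphisms of normal projective threefolds in arbitrary characteristic}, arXiv:1710.01903.

\bibitem{Co} R.~M. Cohn, \emph{Difference algebra}, Interscience, 1965.

\bibitem{De} O. Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

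\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Groupes commutatifs d'automorphismes d'une vari\'et\'e k\"ahl\'erienne compacte}, Duke Math. J. 123 (2004).

\bibitem{Ek} T. Ekedahl, \emph{Foliations and inseparable morphisms}, in Algebraic geometry (Bowdoin, 1985), Proc. Sympos. Pure Math. 46, Part 2, 1987.

\bibitem{Fa} N. Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003).

\bibitem{FL} W. Fulton and R. Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. 118 (1983).

\bibitem{Hr} E. Hrushovski, \emph{The Mordell-Lang conjecture for function fields}, J. Amer. Math. Soc. 9 (1996).

\bibitem{dJ} A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem{KSW} M. Kalka, B. Shiffman and B. Wong, \emph{Finiteness and rigidity theorems for holomorphic mappings}, Michigan Math. J. 28 (1981).

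\bibitem{KO} S. Kobayashi and T. Ochiai, \emph{Meromorphic mappings onto compact complex spaces of general type}, Invent. Math. 31 (1975).

\bibitem{ML} M. Martin-Deschamps and R. Lewin-M\'en\'egaux, \emph{Applications rationnelles s\'eparables dominantes sur une vari\'et\'e de type g\'en\'eral}, Bull. Soc. Math. France 106 (1978).

\bibitem{MS} R. Moosa and T. Scanlon, \emph{$F$-structures and integral points on semiabelian varieties over finite fields}, Amer. J. Math. 126 (2004).

\bibitem{PR} R. Pink and D. R\"ossler, \emph{On $\psi$-invariant subvarieties of semiabelian varieties and the Manin-Mumford conjecture}, J. Algebraic Geom. 13 (2004).

\bibitem{Ro} D. R\"ossler, \emph{Strongly semistable sheaves and the Mordell-Lang conjecture over function fields}, arXiv preprint, 2014.

\bibitem{Sa} P. Samuel, \emph{Lectures on old and new results on algebraic curves}, Tata Institute of Fundamental Research, 1966.

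\bibitem{Sh} T. Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. 211 (1974).

\end{thebibliography}

\end{document}
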